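\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ider}{\operatorname{Ider}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bt}{\mathbf{t}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Finiteness of leaps beyond finite type]{Finiteness of leaps of modules of integrable derivations beyond algebras of finite type}
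\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the modules of $m$-integrable derivations stabilize at the module of $\infty$-integrable derivations for a class of Noetherian algebras over an arbitrary base ring. The class contains all $F$-finite rings, all excellent local rings with perfect residue field of positive characteristic (mixed characteristic included), and all algebras formally of finite type over an excellent ring. We also locate the limits of such a result. In particular, a Noetherian local ring $A$ of characteristic $p$ is a Nagata ring if and only if every quotient of a power series ring over $A$ has finitely many leaps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a ring and $R$ a $k$-algebra. A Hasse-Schmidt derivation (HS-derivation) of length $m\le\infty$ is a $k$-algebra homomorphism $R\to R\ps t/(t^{m+1})$ that reduces to the identity modulo $t$, where $t^\infty=0$ (\cite{HaS}, \cite[\S 27]{Mat}). These form a group $\HS_k^m(R)$. An HS-derivation is \emph{$m$-integrable} if it is a truncation of one of length $m$. The $m$-integrable elements of $\HS^1_k(R)=\Der_k(R)$ form an $R$-module $\Der_k^m(R)$, and we write $\Ider_k(R)=\Der_k^\infty(R)$ (\cite{Mat82}, \cite{Nar}). Thus
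$$\Der_k(R)\supset\Der_k^2(R)\supset\Der_k^3(R)\supset\dots\supset\Ider_k(R).$$
An integer $m$ is a \emph{leap} of $R$ over $k$ if $\Der_k^{m-1}(R)\ne\Der_k^m(R)$.

Narv\'aez Macarro asked whether a finitely generated algebra has only finitely many leaps \cite[Question 3.6.5]{Nar}. In characteristic $p$, every leap is a power of $p$ \cite[Theorem 4.1]{Her}. Finiteness was obtained for unibranch curves in \cite{NT} and for reduced curves in \cite{BT}. Miyamoto \cite[Theorem 1.1]{Miy} then proved that $\Der_k^M(R)=\Ider_k(R)$ for some $M$ whenever $R$ is essentially of finite type over an algebraically closed field $k$ of characteristic $p$. Related integrability results concern Artin algebras \cite{BR} and rings with a $p$-basis \cite{Her26}.

In this paper we remove the finite type hypothesis, and we allow any base ring and any characteristic. We call a Noetherian $k$-algebra $R$ \emph{differentially finite} if there are an integer $d\ge0$ lying in the Jacobson radical of $R$ and an ideal $J\ni d$ such that
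$$R/dR\text{ is $J$-adically complete, and }\Omega_{(R/J)/k}\text{ is finitely generated.}$$
The choices $d=0$ and $J=dR$ are allowed. Our main result is the following.

\begin{theorem}[{= Theorem \ref{main}}]\label{intro1}
Let $R$ be a differentially finite $k$-algebra such that $R/pR$ is a Nagata ring for every prime number $p$. Then there is an integer $Q\ge1$ such that
$$\Der_k^Q(R)=\Der_k^{Q+1}(R)=\dots=\Ider_k(R).$$
Moreover, for every $n\ge1$, each $nQ$-integrable element of $\HS_k^n(R)$ is $\infty$-integrable.
\end{theorem}

The hypotheses are satisfied by the following familiar rings. Miyamoto's theorem is a special case of (i).

\begin{theorem}[{= Theorem \ref{cases}}]\label{intro2}
The conclusion of Theorem \ref{intro1} holds for a Noetherian $k$-algebra $R$ in each of the following cases.
\begin{enumerate}
\item $R$ has characteristic $p$ and is $F$-finite, i.e., finite over $R^p$.
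\item $R$ is local, its residue field $K$ has characteristic $p$, $[K:K^p]<\infty$, and $R/pR$ is a Nagata ring (for instance, $R$ is excellent).
\item $R$ is complete local, and its residue field $K$ satisfies $\dim_K\Omega_{K/k}<\infty$.
\item $k$ is a Nagata ring, and $R$ is an adic completion of a $k$-algebra essentially of finite type.
\end{enumerate}
\end{theorem}

No condition is placed on $k$ in (i) and (ii). In (ii) the ring may have mixed characteristic without being complete, and then $\Omega_{R/k}$ need not be finitely generated. As a consequence of (i), integrable derivations form a coherent sheaf on every $F$-finite Noetherian $k$-scheme (Corollary \ref{localization}).

One might hope that finiteness holds for every Noetherian local ring, or at least when $\Der_k(R)$ is finitely generated. This is false. The Nagata property turns out to be exactly what is needed over a local base.

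\begin{theorem}[{= Theorem \ref{nagata}}]\label{intro3}
Let $A$ be a Noetherian local ring of residue characteristic $p>0$. Every quotient of every power series ring $A\ps{u_1,\dots,u_n}$ has finitely many leaps over $A$ if and only if $A/pA$ is a Nagata ring.
\end{theorem}

In particular, over any algebraically closed field $k$ of characteristic $p$ there is a Noetherian local algebra with residue field $k$ and infinitely many leaps (Example \ref{dvr}). The condition on the residue field in (ii) is also exact.

\begin{theorem}[{= Theorem \ref{residue}}]\label{intro4}
Let $K$ be a field of characteristic $p$ with $[K:K^p]=\infty$, and let $k\subset K$ be a perfect subfield. Then some reduced hypersurface $K\ps{x,y,z}/(f)$ has infinitely many leaps over $k$.
\end{theorem}

We do not settle the case of a non-complete excellent local algebra over a coefficient field $k$ with $[k:k^p]=\infty$.

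The paper is arranged as follows.

Section 2 sets up the obstruction groups. They were introduced by Miyamoto \cite{Miy0} for algebras essentially of finite type over an algebraically closed field, building on \cite{Her}. We need them for arbitrary algebras, so we give proofs.

In Section 3 we define tame groups. The quotients of the cotangent module by obstruction groups are in general not finitely generated modules, and in mixed characteristic they need not be modules at all. Tameness is the finiteness property which they retain.

Section 4 contains the main estimate: if obstructions stabilize after inverting $a\in R$, then a fixed power of $a$ makes every $Q$-integrable derivation integrable. The idea of correcting an HS-derivation under adic bounds, and of concluding by finite length, is due to Miyamoto \cite[\S 4]{Miy}. His Artin-Rees constants are not available here, and a single correction at order $m$ may lose a power of $a$ of size $\log m$. We therefore remove a whole block of obstructions at once, so that the losses are summable.

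Section 5 deduces Theorems \ref{intro1} and \ref{intro2}, and Section 6 constructs the algebras with infinitely many leaps.

All rings are commutative with $1$. A finite module is a finitely generated one. For a prime number $p$, the largest power of $p$ dividing $m$ is $m_p$. The $m$-torsion of an abelian group $M$ is $M[m]$, and logarithms are to the base $2$. A Noetherian ring is \emph{Nagata} if each of its quotient domains has finite integral closure in every finite extension of its fraction field. We use the following standard facts.
\begin{itemize}
\item Excellent rings, complete Noetherian local rings, and algebras essentially of finite type over Nagata rings are Nagata.
\item $F$-finite Noetherian rings are excellent \cite[Theorem 2.5]{Kun}.
\item A $J$-adically complete Noetherian ring $R$ is Nagata if $R/J$ is \cite{Mar}.
\item A Noetherian local ring is Nagata if and only if its formal fibres are geometrically reduced \cite[7.6.4]{EGA}.
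\end{itemize}

\section{Preliminaries}

In this section $R$ is any $k$-algebra. Let $T$ be the polynomial ring over $k$ with one variable for each element of $R$. Let $\pi:T\to R$ be the natural surjection, also applied coefficientwise to power series, and let $I=\ker\pi$. For an $R$-module $M$, the first cotangent module $T^1(M)$ is defined by the exact sequence
$$0\to\Der_k(R,M)\to\Der_k(T,M)\to\Hom_R(I/I^2,M)\to T^1(M)\to0 .$$
By the snake lemma, a short exact sequence of modules gives a six-term exact sequence in $\Der_k(R,-)$ and $T^1(-)$. We write $T^1=T^1(R)$ and $\Der^m=\Der_k^m(R)$.

\begin{definition}
Let $\bt$ be one variable $t$ or two variables $(t_1,t_2)$. Consider the $k$-algebra homomorphisms $g=\sum_\alpha \bt^\alpha g_\alpha:T\to T\ps\bt$ with $g_0=\operatorname{id}$. Such a map is given by arbitrary choices of $g_\alpha(X)\in T$, for the variables $X$ and $\alpha\ne0$. It extends to a continuous automorphism of $T\ps\bt$ fixing $\bt$, so these maps form a group. We say that $g$ has \emph{order $\ge j$} if $g_\alpha=0$ for $0<|\alpha|<j$. In that case the $g_\alpha$ with $|\alpha|=j$ are derivations, and they add under composition.

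Let $G_m(\bt)$ be the subgroup of those $g$ with $g_\alpha(I)\subset I$ for $|\alpha|<m$. For $|\beta|=m$ put
$$\ob_\beta(g)=\pi g_\beta|_I\in\Hom_R(I/I^2,R).$$
The formula $(gh)_\beta=\sum g_\alpha h_{\beta-\alpha}$ shows that $\ob_\beta$ is a homomorphism on $G_m(\bt)$. In one variable we write $G_m=G_m(t)$ and
$$O_m=\ob_m(G_m),\qquad L_m=\{g_1\mid g\in G_m\}.$$
\end{definition}

The kernel of $\ob_m$ is $G_{m+1}$. The HS-derivations of $R$ of length $m\le\infty$ are exactly those induced by elements of $G_{m+1}$, where $G_\infty=\bigcap G_m$.

For $g$ in one variable and $\sigma\in(\bt)T\ps\bt$, let $g(\sigma)$ be the homomorphism $x\mapsto\sum_i g_i(x)\sigma^i$. If $g\in G_e$ and $b\in T$, then $g(bt^j)\in G_{ej}$ and
\begin{equation}\label{subst}
\ob_{ej}\bigl(g(bt^j)\bigr)=\pi(b)^e\ob_e(g).
\end{equation}
Hence $O_e$ is stable under multiplication by $e$-th powers, and $O_e\subset O_m$ if $e\mid m$. The group $O_1$ is the image of $\Der_k(T,R)$. We define the \emph{obstruction groups}
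$$\Ob^m=O_m/O_1\subset T^1.$$

The next two results extend \cite[Proposition 2.16, Theorem 2.25]{Miy0} and \cite[Theorem 4.1]{Her}. The factorization in the first proof is of the kind used in \cite[\S 3]{Miy0}.

\begin{lemma}\label{structure}
Let $m\ge1$.
\begin{enumerate}
\item We have $\Ob^m=\bigoplus_p\Ob^{m_p}$. If $m>1$ is a power of $p$, then $p\Ob^m\subset\Ob^{m/p}$. In particular, $m\Ob^m=0$.
\item If $g\in G_m(t_1,t_2)$ has order $\ge j$ and $|\alpha|=j$, then $g_\alpha\in L_{\lceil m/j\rceil}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are clear for $m=1$. Assume (ii) for $m$, and (i) for smaller integers. We prove (i) for $m$ and (ii) for $m+1$.

Let $g\in G_m(\bt)$ have order $\ge j$. Using (ii), we can remove the terms of $g$ degree by degree. This writes $g$ as a product of an element of order $\ge m+1$ and of elements $h^\alpha(\bt^\alpha)$, where $j\le|\alpha|\le m$ and $h^\alpha\in G_{\lceil m/|\alpha|\rceil}$. Here $h^\alpha_1=g_\alpha$ for $|\alpha|=j$. All factors lie in $G_m(\bt)$, so
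\begin{equation}\label{sum}
\ob_\beta(g)=\sum_{e\alpha=\beta,\ |\alpha|\ge j}\ob_e(h^\alpha)\qquad(|\beta|=m).
\end{equation}

Apply this to $g(t_1+t_2)$ for $g\in G_m$, with $\beta=(i,m-i)$ and $0<i<m$. We obtain $\binom miO_m\subset O_{\gcd(i,m)}$. The greatest common divisor of these binomial coefficients is $p$ if $m>1$ is a power of $p$, and is $1$ if $m>1$ is not a prime power. This gives (i) for $m$. The sum in (i) is direct because its terms are primary for different primes.

Next we observe that, for $e\le m$,
\begin{equation}\label{dagger}
h\in G_e\ \text{ and }\ \ob_e(h)\in\textstyle\sum_{e'<e}O_{e'}\quad\Longrightarrow\quad h_1\in L_{e+1}.
\end{equation}
This is trivial for $e=1$. For $e>1$, the element $\ob_e(h)$ lies in the sum of the $O_{e'}$ over the proper divisors $e'$ of $e$. If $e$ is not a prime power, this holds by (i). If $e$ is a power of $p$, it follows from (i) by taking $p$-primary parts in $T^1$. So we can cancel $\ob_e(h)$ by multiplying $h$ by elements $h'(t^{e/e'})$ with $h'\in G_{e'}$, and these do not change $h_1$.

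Finally, let $g\in G_{m+1}(\bt)$ have order $\ge j$, and let $|\alpha|=j$. If $j\nmid m$, then $\lceil (m+1)/j\rceil=\lceil m/j\rceil$ and we are done. If $m=ej$, take $\beta=e\alpha$ in \eqref{sum}. The left side is zero, so $\ob_e(h^\alpha)\in\sum_{e'<e}O_{e'}$. By \eqref{dagger}, $g_\alpha\in L_{e+1}$.
\end{proof}

\begin{proposition}\label{duality}
Every leap is a prime power. If $q>1$ is a power of $p$, then $\ob_q$ induces an isomorphism of groups
$$\Der^{q-1}/\Der^q\simeq\Ob^q/\Ob^{q/p},$$
under which multiplication by $b\in R$ corresponds to multiplication by $b^q$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{structure}(i) and \eqref{dagger}. Suppose that $g\in G_q$ induces the zero derivation of $R$. Replacing $g_1(X)$ by $0$ for every variable $X$ does not change $\pi g$. We may thus assume that $g$ has order $\ge2$, and then $\ob_q(g)\in O_{q/p}$ by \eqref{sum}. So $\ob_q$ induces a surjection $\Der^{q-1}\to O_q/O_{q/p}$. Its kernel is $\Der^q$ by \eqref{dagger}. The last claim is \eqref{subst}.
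\end{proof}

\begin{proposition}\label{stationary}
Suppose that $R$ has finitely many leaps. Then there is $Q\ge 1$ such that, for every $n$, each $nQ$-integrable element of $\HS_k^n(R)$ is $\infty$-integrable. In particular, $\Der^Q=\Ider_k(R)$.
\end{proposition}

\begin{proof}
Let $Q$ be a common multiple of the leaps. By Lemma \ref{structure} and Proposition \ref{duality}, $O_m=O_e$ for $e=\gcd(m,Q)$. Let $g\in G_m$ with $m>nQ$. Choose $h\in G_e$ with $\ob_e(h)=-\ob_m(g)$. Then $h(t^{m/e})g\in G_{m+1}$, and $m/e\ge m/Q>n$. Repeating this gives a $t$-adically convergent sequence. Its limit lies in $G_\infty$ and agrees with $g$ modulo $t^{n+1}$.
\end{proof}

\section{On tameness}

From now on $R$ is Noetherian.

\begin{definition}
Let $\fp$ be a prime ideal of $R$. A \emph{$\fp$-lattice} is a torsion-free $R/\fp$-module in which every submodule of finite rank is finite.

Let $M$ be an abelian group on which the multiplicative monoid of $R$ acts by endomorphisms. We call $M$ \emph{tame} if it has a finite filtration by stable subgroups such that each quotient, with the induced action, is a $\fp$-lattice for some $\fp$.
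\end{definition}

The action on $M$ itself need not be additive in $b\in R$. When it is, $M$ is a module and its stable subgroups are its submodules.

\begin{lemma}\label{tame}
\leavevmode
\begin{enumerate}
\item Stable subgroups and extensions of tame groups are tame.
\item Any product of copies of a finite module is tame.
\item If $M$ is tame and the stable subgroup $N\subset M$ is a finite module, then $M/N$ is tame.
\item Suppose that $R/pR$ is Nagata and that $M$ is tame and killed by a power of $p$. Then $M$ is also tame for the action in which $b$ acts as $b^p$ did before.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. For (ii), a prime filtration reduces us to a product of copies of $R/\fp$. A submodule of finite rank of this product projects injectively to finitely many factors, so it is finite.

For (iii), use the induced filtrations on $N$ and $M/N$ to reduce to the case where $M$ is a $\fp$-lattice. The saturation $N'$ of $N$ in $M$ is then finite, and $M/N'$ is a $\fp$-lattice. Now apply (i) and (ii).

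For (iv), we may assume that $M$ is a nonzero $\fp$-lattice. Then $D=R/\fp$ has characteristic $p$, and the new action makes $M$ a torsion-free $D$-module. A submodule of finite rank for the new action spans one of finite rank for the old action, and the latter embeds in some $D^s$. So it suffices to show that a $D^p$-submodule of $D$ of finite rank is finite. The $p$-th roots of its elements form a $D$-submodule of the integral closure of $D$ in a finite extension of its fraction field. This closure is finite because $R/pR$ is Nagata.
\end{proof}

\begin{proposition}\label{cotangent}
Let $R$ be differentially finite over $k$. Then $\Der_k(R)$ is finite, $T^1[p]$ is tame for every prime number $p$, and $T^1[p]=0$ for all but finitely many $p$.
\end{proposition}

\begin{proof}
Let $d$ and $J$ be as in the definition. Then $J$ lies in the Jacobson radical, and $\Omega_{R/k}/J\Omega_{R/k}$ is generated by the differentials of finitely many elements $x_1,\dots,x_n$. Let $M$ be a finite module. If a homomorphism $\Omega_{R/k}\to M$ kills these differentials, its image $M'$ satisfies $M'=JM'$, so it is zero. Hence $\Der_k(R,M)\subset M^n$ is finite.

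We claim that $T^1(M)$ is tame if $dM=0$. Write $\Omega_{T/k}\otimes_TR=R^n\oplus P$, where $R^n$ corresponds to the variables of the $x_i$ and $P$ is free on the other variables. The map $\rho:I/I^2\to P$ is surjective modulo $J$. So there is $s:P\to I/I^2$ with $\rho s\equiv\operatorname{id}$ modulo $JP$. Since $M$ is $J$-adically complete, a geometric series shows that $s^*\rho^*$ is an automorphism of $\Hom_R(P,M)$. Therefore
$$\Hom_R(I/I^2,M)=\rho^*\Hom_R(P,M)\oplus\ker s^*,$$
and $T^1(M)$ is the quotient of $\ker s^*$ by the image of $M^n$. The module $\ker s^*$ embeds in a product of copies of $M$. The claim follows from Lemma \ref{tame}.

If $d=0$, then $T^1$ is tame, hence so is each $T^1[p]$. Moreover, $T^1[p]=0$ unless $p$ lies in one of the finitely many prime ideals occurring in a filtration of $T^1$.

Let $d>0$. A prime number not dividing $d$ is a unit of $R$, so we may assume $p\mid d$. Multiplication by $p$ on $T^1$ factors as $T^1\to T^1(pR)\to T^1$. The kernel of the first map is the quotient of the tame module $T^1(R[p])$ by the image of the finite module $\Der_k(R,pR)$. The kernel of the second map is a quotient of the finite module $\Der_k(R,R/pR)$. By Lemma \ref{tame}, $T^1[p]$ is tame.
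\end{proof}

The following proposition replaces the Artin-Rees lemma in what follows.

\begin{proposition}\label{filtration}
Assume that $R$ is differentially finite and that $R/pR$ is Nagata for every $p$. Fix $Q\ge1$. There are a finite set $\Sigma$ of prime ideals of $R$ and a constant $c$ with the following property.

Let $m\ge1$ and $e\mid Q$, and let $b\in R$ act on $T^1[me]/\Ob^e$ as multiplication by $b^Q$. This group has a filtration of length at most $c\log(2m)$ by stable subgroups. For each quotient of the filtration there is $\fq\in\Sigma$ whose elements act on it by zero, while all other elements of $R$ act on it injectively.
\end{proposition}

\begin{proof}
Call a filtration with such quotients \emph{admissible}. A filtration by lattices is admissible, and it stays admissible if the action of $b$ is replaced by that of a fixed power of $b$.

Let $q$ be a power of $p$. For $q'\mid q$, we claim that $T^1[q]/\Ob^{q'}$ is tame when $b$ acts by $b^{q'}$. For $q'=1$ this holds because each $T^1[p^{i+1}]/T^1[p^i]$ embeds in $T^1[p]$. To pass from $q'/p$ to $q'$, first apply Lemma \ref{tame}(iv). Then divide by $\Ob^{q'}/\Ob^{q'/p}$, which is a finite module by Propositions \ref{duality} and \ref{cotangent}, and apply Lemma \ref{tame}(iii).

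Now
$$T^1[me]/\Ob^e=\bigoplus_pT^1[m_pe_p]/\Ob^{e_p},$$
and only a fixed finite set of primes $p$ contributes. The $p$-th summand contains the tame group $T^1[e_p]/\Ob^{e_p}$. The quotient is built from at most $\log m$ submodules of $T^1[p]$. Fix admissible filtrations of the finitely many groups $T^1[e_p]/\Ob^{e_p}$ and $T^1[p]$. They induce the required filtrations.
\end{proof}

We shall also need a description of Nagata local rings. For a module $M$ over a ring of characteristic $p$, let $F_*M$ be $M$ with $b$ acting by $b^p$. Condition (iii) below is a form of the relative Frobenius criterion for reduced morphisms (cf.\ \cite{Dum}), and the last assertion goes back to Kunz \cite{Kun}.

\begin{lemma}\label{frobenius}
For a Noetherian local ring $A$ of characteristic $p$, the following are equivalent.
\begin{enumerate}
\item $A$ is Nagata.
\item Let $D$ be a quotient domain of $A$ with fraction field $L$, let $0\ne b\in D$, and let $c_1,\dots,c_s\in D$ be linearly independent over $L^p$. Then the module
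$$\Bigl\{\beta\in D[1/b]^s\Bigm|\sum_i\beta_i^pc_i\in D\Bigr\}$$
is contained in $b^{-r}D^s$ for some $r$.
\item For every finite module $M$, the map $\widehat A\otimes_AF_*M\to F_*\widehat M$, $x\otimes y\mapsto x^py$, is injective.
\end{enumerate}
If these hold and the residue field is $F$-finite, then $A$ is $F$-finite.
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). The module in (ii) embeds in $F_*D$ and has finite rank. It is finite by the proof of Lemma \ref{tame}(iv).

(ii)$\Rightarrow$(iii). Use induction on $\dim M$. Both sides are exact in $M$, so we may assume that $M=D$ is a quotient domain. The case of the residue field is trivial. Otherwise choose a nonzero nonunit $b\in D$.

Let $N\subset F_*D$ be a free $D$-submodule of finite rank. By (ii), $N\cap b^{n+r}F_*D\subset b^nN$ for all $n$. Suppose that an element of $\widehat A\otimes N$ maps to zero in $F_*\widehat D$. By induction it maps to zero in $\widehat A\otimes(F_*D/b^{n+r}F_*D)$. By flatness it lies in $b^n(\widehat A\otimes N)$ for all $n$, so it is zero. Finally, $\widehat A\otimes F_*D$ has no $D$-torsion, and each of its elements can be multiplied into some $\widehat A\otimes N$ by a nonzero element of $D$. This proves (iii).

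(iii)$\Rightarrow$(i). Let $E=\widehat D\otimes_DL$ be a formal fibre. Localizing (iii) shows that $E\otimes_LF_*L\to F_*E$ is injective. Its restriction to $E$ is the Frobenius map, so $E$ is reduced. Hence the subring $E\otimes_LF_*L\simeq E\otimes_LL^{1/p}$ of $F_*E$ is reduced, and $E$ is geometrically reduced over $L$.

If the residue field is $F$-finite, then so is $\widehat A$, by Cohen's structure theorem. By (iii), $\widehat A\otimes F_*A$ is a finite $\widehat A$-module. By faithful flatness, $F_*A$ is finite over $A$.
\end{proof}

\section{The local case}

In this section we study integrability along a single hypersurface $V(a)$, assuming that the obstructions have stabilized away from it.

\begin{setting}\label{setting}
$R$ is a differentially finite $k$-algebra, and $R/pR$ is Nagata for every $p$. We are given $a\in R$ and $Q\ge1$ such that, for every $m$ and every $w\in\Ob^m$,
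$$a^{Qi}w\in\Ob^{\gcd(m,Q)}\quad\text{for some }i\ge 0.$$
We also write $a$ for a fixed preimage of $a$ in $T$. We choose $c_0$ such that multiplication by $a$ is injective on $a^{c_0}R$.
\end{setting}

Let $c$ be as in Proposition \ref{filtration}, and put $\kappa_m=\lceil c\log(2m)\rceil$. On each quotient of the filtration given there, $a$ acts by zero or injectively. Therefore, for $e\mid Q$,
\begin{equation}\label{torsion}
w\in T^1[m]\ \text{ and }\ a^{Qi}w\in\Ob^e\text{ for some }i\quad\Longrightarrow\quad a^{Q\kappa_m}w\in\Ob^e.
\end{equation}

\begin{definition}
For a real number $\nu>0$, let $\mathcal A_\nu\subset T\ps t$ be the closed subring of series whose coefficient of $t^j$ lies in $a^{\lceil\nu j\rceil}T$ for every $j$. Let $H_\nu$ be the set of $g\in G_1$ such that $g(X)-X\in a\mathcal A_\nu$ for every variable $X$.
\end{definition}

This is a variant of the boundedness of \cite[\S 3]{Miy}. Clearly $H_\nu\subset H_{\nu'}$ for $\nu'\le\nu$.

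\begin{lemma}\label{group}
$H_\nu$ is a group, and its elements preserve $\mathcal A_\nu$.
\end{lemma}

\begin{proof}
Let $g\in H_\nu$. Then $g(x)-x\in a\mathcal A_\nu$ for all $x\in T$. In particular $g(a)\in a\mathcal A_\nu$, so $g(a^it^jT)\subset a^it^j\mathcal A_\nu$. Hence $g$ preserves $\mathcal A_\nu$ and $a\mathcal A_\nu$, and so does $g^{-1}=\sum_{i\ge0}(1-g)^i$. The identities $gh(x)-x=g(h(x)-x)+(g(x)-x)$ and $g^{-1}(x)-x=-g^{-1}(g(x)-x)$ finish the proof.
\end{proof}

We now attach to $g\in G_m$ its obstructions of all orders from $m$ to $2m-1$ at once. The ideal $\mathfrak I=g(I\ps t)$ satisfies
\begin{equation}\label{ideal}
\pi(\mathfrak I)\subset t^mR\ps t,\qquad \mathfrak I\cap t^mT\ps t=t^m\mathfrak I .
\end{equation}
The second equality holds because $T\ps t/\mathfrak I\simeq R\ps t$ has no $t$-torsion. For $f\in I$ there is $z\in\mathfrak I$ with $z\equiv f$ modulo $t^m$. For example, take $z=g(f^*)$, where $f^*\in I[t]$ is the part of $g^{-1}(f)$ of degree less than $m$. By \eqref{ideal}, the class of $\pi(z)$ modulo $t^{2m}$ depends only on $f$. We denote it by
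$$W_g(f)=\sum_{j=m}^{2m-1}w_j(f)\,t^j .$$
It is $T$-linear in $f$, so $w_j\in\Hom_R(I/I^2,R)$.

\begin{lemma}\label{block}
Let $g\in G_m$ and $m\le j<2m$.
\begin{enumerate}
\item If $g\in G_j$, then $w_j=\ob_j(g)$. Hence $g\in G_{j+1}$ if $w_m=\dots=w_j=0$.
\item If $h\in G_m$ has order $\ge l$, where $l\le m$, then $W_{hg}\equiv W_g+\pi h|_I$ modulo $t^{m+l}$.
\item If $g\in H_\nu$ and $N=\lceil\nu j\rceil$, then $w_j$ takes values in $a^NR$, and $jw_j=a^N\pi\xi|_I$ for some $\xi\in\Der_k(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $f^*\in f+tI[t]$, so $\pi g(f^*)\equiv\pi g(f)$ modulo $t^{j+1}$.

(ii) Let $z=f+t^my\in\mathfrak I$. Then $h(z)\equiv f+t^lf'$ modulo $t^m$ for some $f'\in I[t]$. Since $hg\in G_m$, there is $z'\in h(\mathfrak I)$ with $z'\equiv f'$ modulo $t^m$. The element $h(z)-t^lz'$ computes $W_{hg}(f)$, and $\pi(t^lz')$ is divisible by $t^{m+l}$. Finally,
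$$\pi h(z)=\pi h(f)+t^m\pi h(y)\equiv\pi h(f)+\pi(z)\pmod{t^{m+l}}.$$

(iii) By Lemma \ref{group}, $g(f^*)\in\mathcal A_\nu$. This gives the first claim.

Put $\theta=t\,\partial/\partial t$. The operator $\Xi=g^{-1}\theta g-\theta$ is a continuous derivation of $T\ps t$ killing $k$ and $t$. So $\Xi=\sum t^i\Xi_i$ with $\Xi_i\in\Der_k(T)$. It preserves $I\ps t+t^mT\ps t$, so $\Xi_i(I)\subset I$ for $i<m$. Thus $\theta+\sum_{i<m}t^i\Xi_i$ preserves $I\ps t$. Conjugating by $g$, we see that $\theta-\eta$ preserves $\mathfrak I$, where
$$\eta=g\Bigl(\sum_{i\ge m}t^i\Xi_i\Bigr)g^{-1}=\sum_{i\ge m}t^i\eta_i,\qquad\eta_i\in\Der_k(T).$$
For $z=f+t^my\in\mathfrak I$, the element
$$(\theta-\eta)z=\theta(t^my)-\eta(f)-t^m\eta(y)$$
lies in $\mathfrak I\cap t^mT\ps t$. By \eqref{ideal}, its image under $\pi$ is divisible by $t^{2m}$. Hence $\theta W_g(f)\equiv\pi\eta(f)$ modulo $t^{2m}$, that is, $jw_j=\pi\eta_j|_I$.

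The operators $\theta$ and $g^{\pm1}$ preserve $\mathcal A_\nu$, so $\Xi$ does. As $\mathcal A_\nu$ is defined coefficientwise, each $t^i\Xi_i$ preserves it, and therefore so does $\eta$. Thus $\eta_j(X)\in a^NT$ for every variable $X$, which means that $\eta_j\in a^N\Der_k(T)$.
\end{proof}

\begin{proposition}\label{step}
In Setting \ref{setting}, there is a constant $C$ with the following property. Let $g\in G_m\cap H_\nu$, put
$$l=\lceil m/Q\rceil,\qquad\nu'=\nu-\frac{C\log(2m)}m,$$
and assume $\nu'>0$. Then there is $h\in H_{\nu'}$ of order $\ge l$ such that $hg\in G_{m+l}$.
\end{proposition}

\begin{proof}
Choose $C$ such that $C\log(2m)\ge c_0+3Q+Q\kappa_j$ whenever $m\le j<2m$. Let $w_j$ be the coefficients of $W_g$. For $j=m,\dots,m+l-1$ in turn, we construct $h^j\in G_j\cap H_{\nu'}$ of order $\ge l$ with
\begin{equation}\label{correction}
\pi h^j|_I\equiv-t^jw_j\pmod{t^{m+l}}.
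\end{equation}
By Lemma \ref{block}(i) and (ii), $h=h^{m+l-1}\cdots h^m$ is then as required.

Suppose that $h^m,\dots,h^{j-1}$ have been constructed. By the same lemma, the element $h^{j-1}\cdots h^mg$ lies in $G_j$ and has obstruction $w_j$. Hence $w_j\in O_j$. Put
$$e=\gcd(j,Q),\qquad N=\lceil\nu j\rceil,\qquad n=\lfloor(N-c_0)/Q\rfloor .$$
The choice of $C$ gives
\begin{equation}\label{size}
Q(n-\kappa_j)\ge\nu'j+2Q.
\end{equation}

Apply Lemma \ref{block}(iii) to the original element $g$. Since $a$ acts injectively on $a^{c_0}R$, we have $w_j=a^{Qn}v$ for a unique homomorphism $v:I/I^2\to a^{c_0}R$. For the same reason, $jv=a^{N-Qn}\pi\xi|_I$. So the class $[v]$ lies in $T^1[j]$. Also $a^{Qn}[v]\in\Ob^j$, so by Setting \ref{setting} a power of $a^Q$ multiplies $[v]$ into $\Ob^e$. By \eqref{torsion}, $a^{Q\kappa_j}v\in O_e$.

Choose $\gamma\in G_e$ with $\ob_e(\gamma)=-a^{Q\kappa_j}v$, and set
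$$h^j=\gamma(a^rt^{j/e}),\qquad r=Q(n-\kappa_j)/e.$$
By \eqref{subst}, $h^j\in G_j$ and $\ob_j(h^j)=-w_j$. Only powers of $t^{j/e}$ occur in $h^j$, and $j/e\ge l$. This gives the order of $h^j$ and \eqref{correction}. The coefficient of $t^{ij/e}$ in $h^j$ is divisible by $a^{ir}$, and \eqref{size} gives $ir\ge\nu'ij/e+2$ for $i\ge1$. Hence $h^j\in H_{\nu'}$.
\end{proof}

\begin{theorem}\label{local}
In Setting \ref{setting}, there is $N$ such that $a^N\Der_k^Q(R)\subset\Ider_k(R)$.
\end{theorem}

\begin{proof}
Define $m_0=Q+1$ and $m_{i+1}=m_i+\lceil m_i/Q\rceil$. This sequence grows geometrically, so we can choose an integer
$$\nu>\sum_{i\ge0}\frac{C\log(2m_i)}{m_i}.$$
Let $\delta\in\Der_k^Q(R)$ be induced by the linear term of $g^0\in G_{Q+1}$. Then $g=g^0(a^{\nu+1}t)$ lies in $G_{m_0}\cap H_\nu$, and its linear term induces $a^{\nu+1}\delta$. By the choice of $\nu$, Proposition \ref{step} can be applied with $m=m_0,m_1,\dots$ in succession. The correcting factors have orders at least $\lceil m_i/Q\rceil\ge2$, and these tend to infinity. The products therefore converge to an element of $G_\infty$ with the same linear term as $g$. So $N=\nu+1$ works.
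\end{proof}

\section{The global case}

It remains to find enough elements $a$ to which Theorem \ref{local} applies.

\begin{theorem}\label{main}
Let $R$ be a differentially finite $k$-algebra such that $R/pR$ is Nagata for every prime number $p$. Then there is $Q\ge1$ such that $\Der_k^Q(R)=\Ider_k(R)$ and such that, for every $n$, each $nQ$-integrable element of $\HS_k^n(R)$ is $\infty$-integrable.
\end{theorem}

\begin{proof}
The modules $\Der^m/\Ider_k(R)$ are finite by Proposition \ref{cotangent}. Their annihilators increase with $m$, so they equal a fixed ideal $\mathfrak a$ for $m\ge m_0$. By Proposition \ref{stationary}, it suffices to prove that $\mathfrak a=R$.

Suppose not, and let $\fp$ be a minimal prime of $\mathfrak a$. The module $(\Der^{m_0}/\Ider_k(R))_\fp$ has finite length. After increasing $m_0$, we may assume that $(\Der^m)_\fp$ is independent of $m\ge m_0$. Put $Q=m_0!$.

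Let $q$ be a power of a prime $p$ with $q\nmid Q$. Then $q>m_0$. By Proposition \ref{duality}, each element of $\Ob^q$ is multiplied into $\Ob^{q/p}$ by $b^q$ for some $b\notin\fp$. Iterate this and use Lemma \ref{structure}(i). We find that for every $m$ and every $w\in\Ob^m$ there is $b\notin\fp$ with
$$b^Qw\in\Ob^e,\qquad e=\gcd(m,Q).$$

Let $\Sigma$ be the set given by Proposition \ref{filtration} for this $Q$. Choose $a\notin\fp$ lying in every member of $\Sigma$ that is not contained in $\fp$. The class of $w$ in $T^1[me]/\Ob^e$ is killed by the action of $b$. If this class is nonzero, consider the quotient of the filtration in which it has its leading term. The corresponding prime $\fq\in\Sigma$ contains $b$, hence $\fq\not\subset\fp$ and $a\in\fq$. So the action of $a$ moves the class one step deeper into the filtration, where it is still killed by $b$. Repeating this, we get $a^{Qi}w\in\Ob^e$ for some $i$.

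We are thus in Setting \ref{setting}. By Theorem \ref{local}, a power of $a$ lies in $\mathfrak a\subset\fp$. This is a contradiction.
\end{proof}

\begin{theorem}\label{cases}
The conclusion of Theorem \ref{main} holds in each of the cases {\rm(i)--(iv)} of Theorem \ref{intro2}.
\end{theorem}

\begin{proof}
(i) The ring $R$ is excellent. Generators of $R$ over $R^p$ give generators of $\Omega_{R/k}$, so we can take $d=0$ and $J=0$.

(ii) By Lemma \ref{frobenius}, $R/pR$ is $F$-finite. Take $d=p$ and $J=pR$. All other prime numbers are units of $R$.

(iii) The ring $R$ is Nagata. Take $d=0$ and let $J$ be the maximal ideal.

(iv) Take $d=0$ and let $J$ be the ideal of definition. Then $R/J$ is essentially of finite type over $k$, so it is Nagata and $\Omega_{(R/J)/k}$ is finite. By Marot's theorem, $R$ is Nagata.
\end{proof}

The following corollary extends \cite[Corollary 1.3]{Miy}. Its first step is the argument of \cite[Proposition 1.3.5]{Nar}.

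\begin{corollary}\label{localization}
Let $R$ be a Nagata $k$-algebra with $\Omega_{R/k}$ finite, for instance an $F$-finite Noetherian one. Then $\Ider_k(S^{-1}R)=S^{-1}\Ider_k(R)$ for every multiplicative subset $S\subset R$. In particular, integrable derivations form a coherent sheaf on every $F$-finite Noetherian $k$-scheme.
\end{corollary}

\begin{proof}
Fix $m<\infty$, and let $\Delta$ be the kernel of $R\otimes_kR\to R$. The algebra of principal parts $(R\otimes_kR)/\Delta^{m+1}$ commutes with localization. Since $\Omega_{R/k}$ is finite, it has the form $R[u_1,\dots,u_n]/(F_1,\dots,F_r)$, with $\Delta$ generated by the $u_i$. An HS-derivation of $S^{-1}R$ of length $m$ is thus a solution of the equations $F_i=0$ in the ideal $(t)$ of $S^{-1}R[t]/(t^{m+1})$. After replacing $t$ by $st$ for a suitable $s\in S$, it comes from a solution over $R$. Hence $\Der_k^m(S^{-1}R)=S^{-1}\Der_k^m(R)$. Now apply Theorem \ref{main} to $R$ and to $S^{-1}R$, and take $m$ large.
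\end{proof}

\section{Algebras with infinitely many leaps}

By Proposition \ref{stationary}, an algebra has infinitely many leaps as soon as it has, for every $m$, an $m$-integrable derivation that is not $\infty$-integrable. Both constructions below use this criterion.

\begin{theorem}\label{nagata}
Let $A$ be a Noetherian local ring of residue characteristic $p>0$. The following are equivalent.
\begin{enumerate}
\item $A/pA$ is Nagata.
\item Every quotient of every power series ring $A\ps{u_1,\dots,u_n}$ has finitely many leaps over $A$.
\end{enumerate}
If {\rm(i)} fails, one such quotient has infinitely many leaps over every ring $k$ mapping to $A$.
\end{theorem}

\begin{proof}
Assume (i). A quotient $R$ as in (ii) is differentially finite over $A$, with $d=0$ and $J=(u_1,\dots,u_n)$. The ring $R/pR$ is Nagata by Marot's theorem, and the other prime numbers are units. So Theorem \ref{main} applies.

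Assume that (i) fails. Then condition (ii) of Lemma \ref{frobenius} fails for $A/pA$, say for $D$, $L$, $b$ and $c_1,\dots,c_s$. For each $e\ge1$ we can therefore choose $\beta_e\in D[1/b]^s$ such that
\begin{equation}\label{wild}
\gamma_e:=\sum_i\beta_{ei}^pc_i\in D,\qquad b^{ep^e}\beta_e\notin D^s .
\end{equation}
Put
$$F=\sum_{i=1}^sc_iu_i^p-\sum_{e\ge1}\gamma_ev^{p^e},\qquad R=D\ps{u_1,\dots,u_s,v}/(F).$$
The series $F$ is additive. Over $L$ we have
\begin{equation}\label{factor}
F=\sum_ic_i\bigl(u_i-\lambda_i(v)\bigr)^p,\qquad\text{where }\lambda(v)=\sum_{e\ge1}\beta_ev^{p^{e-1}}.
\end{equation}

Given $M\ge1$, choose a power $a=b^n$ such that $a\beta_e\in D^s$ for $e\le M$. Since $F$ is additive, the translation
$$v\mapsto v+at,\qquad u\mapsto u+\sum_{e\le M}\beta_e(at)^{p^{e-1}}$$
fixes $F$ modulo $t^{p^{M+1}}$. It defines a $D$-linear HS-derivation of $R$ of length $p^{M+1}-1$. Its linear term $\delta$ satisfies $\delta(v)=a$.

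Suppose that $\delta$ is the linear term of some $\varphi\in\HS_k^\infty(R)$. Compose $\varphi$ with the map $R\ps t\to D\ps t$ that kills $u$ and $v$. The restriction of this composite to $D$ extends to an automorphism $\psi$ of $D\ps t$ that fixes $t$ and is the identity modulo $t$. Composing further with $\psi^{-1}$, we obtain a $D$-algebra homomorphism $R\to D\ps t$. It sends $u$ and $v$ to series $u(t)$ and $v(t)$ without constant term, so it is continuous, and
$$F(u(t),v(t))=0,\qquad v(t)=at+\cdots.$$
The $c_i$ are linearly independent over $L^p$, so \eqref{factor} gives $u(t)=\lambda(v(t))$.

Now $v(a\tau)=a^2y$, where $y=\tau+\cdots\in D\ps\tau$. We can express $\tau$ as an element of $D\ps y$. Hence $\lambda(a^2y)=u(a\tau)$ has coefficients in $D^s$. This says that $b^{2np^{e-1}}\beta_e\in D^s$ for every $e$, which contradicts \eqref{wild} for $e\ge2n$. So $\delta$ is not $\infty$-integrable over $k$. As $M$ was arbitrary, $R$ has infinitely many leaps.
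\end{proof}

\begin{example}\label{dvr}
Let $k$ be algebraically closed of characteristic $p$, and let $y\in k\ps x$ be transcendental over $k(x)$. The ring $A=k(x,y)\cap k\ps x$ is a discrete valuation ring with completion $k\ps x$. It is a standard example of a ring that is not Nagata (cf.\ \cite[\S 4.1]{DS}). Indeed, $F_*A$ has rank $p^2$ while $F_*\widehat A$ has rank $p$, so Lemma \ref{frobenius}(iii) fails.

Theorem \ref{nagata} yields a Noetherian local $k$-algebra $R$ with residue field $k$ and infinitely many leaps over $k$. A $k$-derivation of $R$ is determined by its values on generators of the maximal ideal, so $\Der_k(R)$ is a finite module.
\end{example}

\begin{theorem}\label{residue}
Let $K$ be a field of characteristic $p$ with $[K:K^p]=\infty$, and let $k\subset K$ be a perfect subfield. Let $b_1,b_2,\dots$ be distinct members of a $p$-basis $\mathcal B$ of $K$, and put
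$$g=\sum_{e\ge1}b_e^{p^e}x^{p^{e-1}},\qquad f=yz(y-z)(y-xz)(y-gz).$$
Then $R=K\ps{x,y,z}/(f)$ has infinitely many leaps over $k$.
\end{theorem}

\begin{proof}
The set $\mathcal B$ is algebraically independent over $k$, and $K$ is formally \'etale over $k(\mathcal B)$ \cite[Theorem 26.8]{Mat}. So, for each $e$, there is an element of $\HS_k^\infty(K)$ that sends $b_e$ to $b_e+t$ and fixes the rest of $\mathcal B$. Apply it to the coefficients of power series. It fixes $f$ modulo $t^{p^e}$, so it gives a $(p^e-1)$-integrable derivation $\delta$ of $R$ with $\delta(b_e)=1$.

Suppose that $\delta$ is the linear term of $\varphi\in\HS_k^\infty(R)$. For a minimal prime $\fq$ of $R$, the kernel of the map $R\to(R/\fq)\ps t$ induced by $\varphi$ is a prime contained in $\fq$. Hence $\varphi(\fq)\subset\fq\ps t$. So $\varphi$ preserves the ideals generated by the five factors of $f$, and also $\mathfrak n=(y,z)$. It induces an HS-derivation $\psi$ of $R/\mathfrak n=K\ps x$.

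The module $\mathfrak n/\mathfrak n^2$ is free over $K\ps x$ with basis $y,z$. Modulo $\mathfrak n^2$ we have $\varphi(y)=\alpha y$ and $\varphi(z)=\beta z$, for units $\alpha,\beta\in K\ps{x,t}$. For $\mu\in\{1,x,g\}$, the element $\alpha y-\psi(\mu)\beta z$ is a multiple of $y-\mu z$, so $\psi(\mu)\beta=\mu\alpha$. Taking $\mu=1$ gives $\alpha=\beta$. Therefore $\psi(x)=x$ and $\psi(g)=g$. In particular $\psi$ is $x$-adically continuous, and
$$0=\psi(g)-g=\sum_{i\ge1}x^{p^{i-1}}\bigl(\psi(b_i)-b_i\bigr)^{p^i}.$$
Every exponent of $x$ in the $i$-th summand has $p$-adic valuation exactly $i-1$. So each summand vanishes, and $\psi(b_e)=b_e$. This contradicts $\delta(b_e)=1$.
\end{proof}

Combining this with Theorem \ref{cases}(ii), we obtain an exact condition on the residue field.

\begin{corollary}
Let $K$ be a field of characteristic $p$. Every excellent local ring with residue field $K$ has finitely many leaps over every base ring if and only if $[K:K^p]<\infty$.
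\end{corollary}

\end{document}
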